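\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Finitely based varieties of associative, Lie and Jordan algebras whose join is not finitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct two finitely based varieties of associative algebras whose join is
not finitely based, both over the integers and over every field of
characteristic $p>0$. We do the same for Lie algebras, and for Jordan algebras
over a field of characteristic $p>2$.
\end{abstract}

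\section{Introduction and preliminaries}

Let $K$ be a commutative ring with $1$ that maps onto a field $k$ of
characteristic $p>0$. The main cases are $K=\Z$ and $K=k$. We regard every
$k$-algebra as a $K$-algebra. Algebras need not be unitary unless this is stated.

A {\em variety} is the class of all $K$-algebras of a given kind (associative,
Lie or Jordan) that satisfy some set of identities, and such a set is a
{\em basis} for the variety. A variety is {\em finitely based} if it has a finite
basis, and it has {\em infinite axiomatic rank} if it has no basis, finite or
infinite, in finitely many variables. The {\em join} $\V_1\vee\V_2$ is the
smallest variety that contains $\V_1$ and $\V_2$. Its $T$-ideal of identities is
the intersection of the $T$-ideals of $\V_1$ and $\V_2$.

Commutators are left normed, so that $[a,b]=ab-ba$ and $[a,b,c]=[[a,b],c]$. For
an associative ring $H$, the additive subgroup generated by all $[a,b]$ with
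$a,b\in H$ is denoted by $[H,H]$. We put
\[
 w(a,b)=[a,b]a^{p-1}b^{p-1},\qquad q=p^5,\qquad N=p^9.
\]

The intersection of two finitely based varieties is finitely based, and the join
problem asks whether this is also true of the join. In other words, it asks
whether the finitely based varieties form a sublattice of the lattice of
varieties. For general nonassociative algebras the answer is negative, as was
shown by Dorofeev (see the introduction of \cite{Sh2}), and Isaev
\cite{Is1,Is2} later gave nonassociative examples with two Specht varieties and
with two Cross varieties.

For the classical kinds of algebras, the results on the problem have been
positive ones, proved under additional hypotheses. Zaicev \cite{Za} treated the
join of two varieties of Lie algebras one of which is nilpotent. Shashkov
\cite{Sh1,Sh2} proved that two finitely based varieties have a finitely based
join if their intersection is nilpotent, or is associative, commutative and of
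bounded index. For associative rings, it is proved in \cite{Si} that the join of
a finitely based locally weak noetherian variety with a variety of finite index
is finitely based. Over a field of characteristic zero, every variety of
associative algebras is finitely based by Kemer's theorem \cite{Ke}. In
characteristic $p$, associative varieties with no finite basis were found by
Belov \cite{Be}, Grishin \cite{Gr} and Shchigolev \cite{Sc1}, but to our
knowledge it has remained open whether such a variety can be the join of two
finitely based ones.

In this paper, we answer the join problem in the negative for associative, Lie
and Jordan algebras. Let $u=[u_1,u_2,u_3]$, $v=[v_1,v_2,v_3]$ and
$z=[z_1,z_2,z_3]$, where the nine entries are distinct variables, and write
\[
 aW(x,y)=[a,[x,y],\underbrace{x,\ldots,x}_{p-1},\underbrace{y,\ldots,y}_{p-1}].
\]
Consider the polynomials
\begin{gather*}
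 f_0=\bigl(uW(x,y)\bigr)z^{4p-2}v+uz^{4p-2}\bigl(vW(x,y)\bigr),\\
 f_1=uz^{4p-1},\qquad f_2=z^{4p-1}v.
\end{gather*}

In the case of associative $K$-algebras, unitary or not, we show
(Theorem \ref{theorem: associative}) that the varieties
\[
 \V_1:\ f_0=f_1=0\qquad\text{and}\qquad \V_2:\ f_0=f_2=0
\]
have a join of infinite axiomatic rank. Each of these two varieties consists of
the opposite algebras of the other. In the nonunitary case, the identities
$px=0$ and $x^N=0$ may be added to both. Thus the answer is negative even for
locally finite varieties of rings, and ``nilpotent'' cannot be weakened to
``locally nilpotent'' in Shashkov's theorem.

In the case of Lie $K$-algebras, and of Jordan $K$-algebras when $2$ is
invertible in $K$, we again obtain two varieties, each given by two explicit
identities, whose join has infinite axiomatic rank
(Theorem \ref{theorem: lie jordan}). We prove nothing about Lie or Jordan
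algebras over a field of characteristic zero; see \cite{Dr} for the state of the
finite basis problem there.

The construction rests on the central polynomials of the variety $[x,y,z]=0$.
For $p>2$, these are essentially the central polynomials of the Grassmann
algebra. They were described by Bekh-Ochir and Rankin \cite{BR1} and by
Brand\~ao, Koshlukov, Krasilnikov and da Silva \cite{BKKS}, and they form a
$T$-space that is not finitely generated \cite{BR2,BKKS}. The underlying
nonfinitely generated $T$-spaces are due to Shchigolev \cite{Sc2} and, for
$p=2$, to Grishin \cite{Gr}. Section 2 proves a version of these known facts
that is uniform in $p$. The use of triangular matrices and of repeated triple
commutators to pass from $T$-spaces to $T$-ideals follows the counterexamples to
Specht's problem \cite{Be,GK,Sc1}. The new step, made in Section 3, is to obtain
the central polynomials from an intersection. We build an algebra in which the
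values of $f_1$ are pairs of the form $(c,cy)$ and the values of $f_2$ are pairs
of the form $(c,yc)$, where $y$ is a free generator that does not occur in $c$.
A pair has both forms only if $c$ is a central polynomial.

The following identities, all of them known (compare \cite{BR1,La,Sc2}), will be
used throughout.

\begin{lemma}\label{lemma: identities}
Let $H$ be an associative ring that satisfies $[x,y,z]=0$, and let
$a,b,c,d,a_1,\ldots,a_n\in H$.
\begin{enumerate}
\item $[a_1\cdots a_n,b]=\sum_{i=1}^n[a_i,b]\,a_1\cdots a_{i-1}a_{i+1}\cdots a_n$.
\item $[a,b][a,c]=0$ and $[a,b][c,d]=-[a,c][b,d]$. Hence a product of
 commutators of length two is an alternating function of its entries.
\item In a product that has $[a,b]$ as a factor, any factor $a$ or $b$ may be
 moved to any position.
\item $a^nb^n=(ab)^n+\binom n2[a,b]a^{n-1}b^{n-1}$ for $n\ge2$.
\end{enumerate}
If moreover $pH=0$, then the following hold.
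\begin{enumerate}\setcounter{enumi}{4}
\item $a^p$ and $w(a,b)$ are central, and $w(b,a)=-w(a,b)$.
\item Modulo $[H,H]$, $a^p$ is additive in $a$, and $w(a,b)$ is additive in each
 of $a$ and $b$.
\item The map $a\mapsto a^q$ is a ring endomorphism of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Commutators are central, so (i) is the Leibniz rule. By (i),
$0=[ac,b,a]=[a,b][c,a]$, and linearizing in $a$ gives the rest of (ii). Part
(iii) follows from the first identity of (ii). To pass from $(ab)^n$ to
$a^nb^n$, we replace $ba$ by $ab$ a total of $\binom n2$ times. By (iii), each
replacement adds $[a,b]a^{n-1}b^{n-1}$, and this gives (iv). Part (v) follows
from (i) and (iii).

By Jacobson's formula, $(a+b)^p-a^p-b^p$ is a sum of commutators of length $p$.
It is therefore $0$ if $p>2$, while it is $[a,b]$ if $p=2$. This proves the first
assertion of (vi). For the second, let
$\sigma=\sum_{i=1}^{p-1}\frac1p\binom pi a_1^ia_2^{p-i}$. As a polynomial in
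commuting variables, $\sigma$ has partial derivative
$(a_1+a_2)^{p-1}-a_j^{p-1}$ with respect to $a_j$. Thus by (i) and (iii),
\begin{align*}
 [\sigma b^{p-1},b]&=\sum_{j=1}^2[a_j,b]\bigl((a_1+a_2)^{p-1}-a_j^{p-1}\bigr)b^{p-1}\\
 &=w(a_1+a_2,b)-w(a_1,b)-w(a_2,b).
\end{align*}
Additivity in the second argument then follows from (v).

For (vii), we have $(ab)^q=a^qb^q$ by (iv), since $p$ divides $\binom q2$.
Additivity is clear if $p>2$. If $p=2$, it holds because $(a+b)^2$ is the sum of
the central elements $a^2$, $b^2$ and $[a,b]$, the last of which has square zero.
\end{proof}

\section{The values of the central polynomials in a bounded number of variables}

\begin{definition}
Let $R_m$ be the quotient of the free unitary $k$-algebra of the variety
$[x,y,z]=0$ on $x_1,\ldots,x_m$ by the ideal generated by $x_1^q,\ldots,x_m^q$.
Let $R_m^0$ be the ideal of $R_m$ generated by $x_1,\ldots,x_m$. We write
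$x^\alpha=x_1^{\alpha_1}\cdots x_m^{\alpha_m}$, and for a set
$J=\{j_1<\cdots<j_{2s}\}\subseteq\{1,\ldots,m\}$ of even size, we write
\[
 c_J=\prod_{i=1}^s[x_{j_{2i-1}},x_{j_{2i}}],\qquad
 w_J=\prod_{i=1}^s w(x_{j_{2i-1}},x_{j_{2i}})=c_J\prod_{j\in J}x_j^{p-1}.
\]
Empty products are equal to $1$, and $J$ will always denote a set of even size.
\end{definition}

Note that $R_m$ is graded by the multidegree in $x_1,\ldots,x_m$. By Lemma
\ref{lemma: identities} (vii), $R_m^0$ satisfies $x^q=0$. Consequently, every map
$\{x_1,\ldots,x_m\}\to R_n^0$ extends to a homomorphism $R_m\to R_n$ of unitary
$k$-algebras.

The basis in the next lemma goes back to Latyshev \cite{La}.

\begin{lemma}\label{lemma: basis}
The elements $x^\alpha c_J$ with $0\le\alpha_i<q$ for all $i$ form a linear basis
of $R_m$. In particular, $R_m\subseteq R_{m+1}$. A product that has $s$
commutators among its factors is a linear combination of basis elements with
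$|J|\ge2s$.
\end{lemma}

\begin{proof}
Consider first the free unitary ring of the variety $[x,y,z]=0$ on
$x_1,\ldots,x_m$. Sorting the letters of a word and using Lemma
\ref{lemma: identities} (ii), we see that it is spanned by the $x^\alpha c_J$
with $\alpha$ unrestricted. Map $x_i$ to $\xi_i+e_i$ in the Grassmann algebra on
$e_1,\ldots,e_m$ over $\Z[\xi_1,\ldots,\xi_m]$. The image of $x^\alpha c_J$ is
$2^{|J|/2}\xi^\alpha\prod_{j\in J}e_j$ plus terms of higher degree in the $e_i$.
Hence these elements form a $\Z$-basis. Since $[x,y,z]$ is multilinear, they also
form a basis of the free unitary $k$-algebra of the variety. In that algebra each
$x_i^q$ is central, so the ideal generated by the $x_i^q$ is spanned by the basis
elements with some $\alpha_i\ge q$. The last assertion follows from Lemma
\ref{lemma: identities} (i) and the same sorting process.
\end{proof}

By Lemma \ref{lemma: identities} (i), we have
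\begin{equation}\label{equation: bracket}
 [x^\alpha c_J,x_j]=\sum_i\alpha_i\,x^{\alpha-\epsilon_i}[x_i,x_j]c_J,
\end{equation}
where $\epsilon_i$ is the $i$th unit vector.

\begin{definition}
Let $C_m=\{\,c\in R_m\mid cx_{m+1}=x_{m+1}c\text{ in }R_{m+1}\,\}$.
\end{definition}

For $p>2$, the next lemma is a form of the description of the central
polynomials in \cite{BR1,BKKS}. We prove it with differential forms, which were
used for this variety by Feigin and Shoikhet \cite{FS}; the computation is the
one behind the Cartier isomorphism.

\begin{lemma}\label{lemma: centre}
Every element of $C_m$ is congruent modulo $[R_m,R_m]$ to a linear combination of
elements of the form $x^{p\beta}w_J$.
\end{lemma}

\begin{proof}
Let $\Omega_m$ be the exterior algebra on $d\xi_1,\ldots,d\xi_m$ over
$k[\xi_1,\ldots,\xi_m]/(\xi_1^q,\ldots,\xi_m^q)$. The exterior derivative $d$ is
well defined on $\Omega_m$, since $p$ divides $q$. Identify the vector space
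$R_m$ with the space of even forms by sending $x^\alpha c_J$ to
$\xi^\alpha d\xi_{j_1}\wedge\cdots\wedge d\xi_{j_{2s}}$, and do the same for
$R_{m+1}$. By (\ref{equation: bracket}) and Lemma \ref{lemma: identities} (ii),
$[c,x_j]=dc\wedge d\xi_j$. Taking $j=m+1$, we find that $C_m$ is the space of
closed even forms. Since $d$ preserves the multidegree, it suffices to consider
a closed even form $c$ of some multidegree $(\delta_1,\ldots,\delta_m)$.

Suppose that $p\nmid\delta_i$ for some $i$, and let $\iota$ be contraction with
$\xi_i\,\partial/\partial\xi_i$. The derivation $d\iota+\iota d$ fixes $\xi_i$
and $d\xi_i$ and annihilates the other generators, so $\delta_ic=d(\iota c)$.
The odd form $\iota c$ can be written as $\sum_j h_j\wedge d\xi_j$ with each
$h_j$ even. Then $\delta_ic=\sum_j[h_j,x_j]$, and so $c\in[R_m,R_m]$.

Suppose instead that $p$ divides every $\delta_i$. A basis element $x^\alpha c_J$
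of this multidegree has $\alpha_i\equiv-1\pmod p$ for $i\in J$ and
$\alpha_i\equiv0\pmod p$ for $i\notin J$. It is therefore of the form
$x^{p\beta}w_J$.
\end{proof}

\begin{definition}
For $s\ge0$, let $Y_s=Y_s(R_n)$ be the subspace of $R_n$ spanned by $[R_n,R_n]$
and all $w_J\mu^p$, where $|J|\le2s$ and $\mu$ is a word, possibly empty, in
$x_1,\ldots,x_n$.
\end{definition}

\begin{lemma}\label{lemma: filtration}
\begin{enumerate}
\item $a^p\in Y_0$ and $w(a,b)\in Y_1$ for all $a,b\in R_n$.
\item $Y_sY_t\subseteq Y_{s+t+1}$.
\item A product of $r\ge1$ elements of the form $a^p$ and $s\ge0$ elements of the
 form $w(a,b)$ belongs to $Y_{r+2s-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma: identities} (vi), it suffices to prove (i) for words, and
only the second assertion then needs proof. Let $\mu=a_1\cdots a_r$ and
$\nu=b_1\cdots b_t$, where the $a_i$ and $b_j$ are generators. Let $\mu_i$ and
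$\nu_j$ be the words obtained by deleting the $i$th letter of $\mu$ and the $j$th
letter of $\nu$. By Lemma \ref{lemma: identities} (i) and (iii),
\begin{equation}\label{equation: words}
\begin{split}
 w(\mu,\nu)=[\mu,\nu](\mu\nu)^{p-1}
 &=\sum_{i,j}[a_i,b_j]\mu_i\nu_j(\mu\nu)^{p-1}\\
 &=\sum_{i,j}w(a_i,b_j)(\mu_i\nu_j)^p,
\end{split}
\end{equation}
and this lies in $Y_1$.

For (ii), observe that every element of $Y_s$ is central, and that $[R_n,R_n]$ is
closed under multiplication by central elements. Furthermore, $w_Jw_{J'}$ is
either $0$ or $\pm w_{J\cup J'}$, and
$\mu^p\nu^p=(\mu\nu)^p+\binom p2w(\mu,\nu)$. Thus (ii) follows from
(\ref{equation: words}). Part (iii) follows from (i) and $r+s-1$ applications of
(ii).
\end{proof}

\begin{corollary}\label{corollary: values}
If $\varphi\colon R_m\to R_n$ is a homomorphism of unitary $k$-algebras, then
$\varphi(C_m)\subseteq Y_{2m-1}(R_n)$.
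\end{corollary}

\begin{proof}
Commutators are mapped to commutators, while $\varphi(x^{p\beta}w_J)$ is a
product of $m$ elements of the form $a^p$ and at most $m/2$ elements of the form
$w(a,b)$. Now apply Lemma \ref{lemma: centre} and Lemma
\ref{lemma: filtration} (iii).
\end{proof}

\begin{lemma}\label{lemma: outside}
In $R_{2n+1}$, we have $w_{\{1,\ldots,2n\}}\,x_{2n+1}^{8p}\notin Y_{n-1}$.
\end{lemma}

\begin{proof}
Let $B=[R_{2n+1},R_{2n+1}]$. A word $\mu$ differs from its sorted form $x^\beta$
by a sum of elements $[a,b]c$, each of which has $p$th power zero. Hence
$\mu^p\equiv(x^\beta)^p$ modulo $B$, and $Y_{n-1}$ is spanned by $B$ and the
elements $w_J(x^\beta)^p$ with $|J|\le2n-2$.

We examine the component of multidegree $\delta=(p,\ldots,p,8p)$. Since
$[a,bc]=[ab,c]+[ca,b]$, the space $B$ is spanned by the elements
(\ref{equation: bracket}). If one of these has multidegree $\delta$, then for
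each $i\ne j$, either $i\in J$ or $p\mid\alpha_i$, so every summand vanishes.
Thus $B$ has zero component in multidegree $\delta$.

For each $J\subseteq\{1,\ldots,2n+1\}$, there is exactly one $\beta$ for which
$b_J=w_J(x^\beta)^p$ has multidegree $\delta$. Sorting $(x^\beta)^p$, we find that
$b_J$ is the sum of an element $x^\alpha c_J$ and a linear combination of basis
elements with more commutators. Here $x^\alpha c_J$ is itself a basis element,
because $8p<q$. It follows that the $b_J$ are linearly independent. The component
of $Y_{n-1}$ is spanned by those with $|J|\le2n-2$, while the element in the
statement is $b_{\{1,\ldots,2n\}}$.
\end{proof}

\section{The join of two finitely based varieties of associative algebras}

We begin with a sequence of identities that hold in both $\V_1$ and $\V_2$.

\begin{definition}
Let $W_i=W(x_{2i-1},x_{2i})$, and for $n\ge1$, let
\[
 g_n=(zW_1W_2\cdots W_n)\,z^{4p-1},
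\]
where the operators $W_i$ are applied from left to right. An {\em odd instance}
of a polynomial is the result of replacing each of its variables by an integral
linear combination of left normed commutators of odd length in the variables. A
variable counts as a commutator of length one.
\end{definition}

\begin{lemma}\label{lemma: consequences}
The polynomial $g_n$ is an odd instance of $f_1$. It is also an integral linear
combination of odd instances of $f_0$ and $f_2$.
\end{lemma}

\begin{proof}
For $0\le i\le n$, let $u^{(i)}=zW_1\cdots W_i$ and
$v^{(i)}=zW_nW_{n-1}\cdots W_{i+1}$, so that $u^{(0)}=v^{(n)}=z$. Since
$[a,[x,y]]=[a,x,y]-[a,y,x]$, each $u^{(i)}$ and each $v^{(i)}$ has the form
$[a,b,c]$, where $b$ and $c$ are variables and $a$ is an integral linear
combination of left normed commutators of odd length. The first assertion
follows. Now put $h_i=u^{(i)}z^{4p-2}v^{(i)}$. Then $h_n=g_n$, and $h_0$ is an
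odd instance of $f_2$, while
\[
 h_i+h_{i-1}=(u^{(i-1)}W_i)z^{4p-2}v^{(i)}+u^{(i-1)}z^{4p-2}(v^{(i)}W_i)
\]
is an odd instance of $f_0$ for $1\le i\le n$. This proves the second assertion.
\end{proof}

In the rest of this section, all matrices are upper triangular, with rows and
columns indexed by $0,1,\ldots,4p$, and $E$ denotes the matrix unit in position
$(0,4p)$.

\begin{definition}
Let $A_m^0$ be the set of all matrices over $R_m$ whose diagonal and first
superdiagonal have the form
\[
 (0,r,0,r,\ldots,r,0)\qquad\text{and}\qquad(a,b,a,b,\ldots,a,b),
\]
where $r\in R_m^0$ and $a,b\in R_m$. The higher entries are arbitrary. Such a
matrix is said to have {\em type} $(r,a,b)$.

Let $U_m^0$ be the set of all pairs $(M,M')$ such that $M\in A_m^0$, say of type
$(r,a,b)$, and $M'$ is a matrix over $R_{m+1}$ with the same diagonal and first
superdiagonal as $M$, except that its entry in position $(2p,2p+1)$ is $x_{m+1}a$
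instead of $a$. The higher entries of $M'$ are arbitrary. The type of $(M,M')$ is
that of $M$. For $c\in R_m$ and $c'\in R_{m+1}$, we write
$\langle c,c'\rangle=(cE,c'E)$.
\end{definition}

The product of matrices of types $(r,a,b)$ and $(r',a',b')$ has type
$(rr',ar',rb')$. In a product of two elements of $U_m^0$ of these types, the
exceptional entry of the second component is $x_{m+1}ar'$, since the diagonal
entries in position $2p$ are zero. Thus $A_m^0$ and $U_m^0$ are $k$-algebras. We
adjoin the identity matrices to obtain unitary algebras $A_m=k1\oplus A_m^0$ and
$U_m=k1\oplus U_m^0$. Projection to the first component maps $U_m$ onto $A_m$,
and $U_m^0$ onto $A_m^0$.

The first and last diagonal entries are also zero, so $A_m^0$ annihilates $R_mE$
on both sides, and $U_m^0$ annihilates every $\langle c,c'\rangle$ on both sides.
The subspaces in the next definition are therefore ideals.

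\begin{definition}
Let
\[
 P_m=\{\,\langle c,cx_{m+1}\rangle\mid c\in R_m\,\},\qquad
 Q_m=\{\,\langle c,x_{m+1}c\rangle\mid c\in R_m\,\},
\]
and with $Y_{n-1}=Y_{n-1}(R_{2n+1})$, let
\[
 D_n=A_{2n+1}/Y_{n-1}E,\qquad D_n^0=A_{2n+1}^0/Y_{n-1}E.
\]
\end{definition}

\begin{lemma}\label{lemma: models}
\begin{enumerate}
\item $U_m^0$ satisfies $x^N=0$, and $U_m$ satisfies $[x^N,y]=0$.
\item $U_m$ satisfies $f_0=0$.
\item The values of $f_1$ on $U_m$ lie in $P_m$, and those of $f_2$ lie in $Q_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $q$th power of an element of $U_m^0$ is a pair of strictly upper triangular
matrices, and $q(4p+1)\le N$. Thus $U_m^0$ satisfies $x^N=0$. Since $N$ is a power
of $p$, every $N$th power in $U_m$ is then a scalar, and (i) follows.

The variables of $f_0$, $f_1$ and $f_2$ occur only as entries of commutators, so
for (ii) and (iii) it suffices to substitute elements of $U_m^0$. As $R_m$
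satisfies $[x,y,z]=0$, the values of $u$, $z$ and $v$ have types of the form
$(0,a_1,b_1)$, $(0,a,b)$ and $(0,a_2,b_2)$, respectively. A product of $4p$
strictly upper triangular matrices is zero outside position $(0,4p)$. Its entry
there is the product, for $i=1,\ldots,4p$, of the $(i-1,i)$ entry of the $i$th
factor. Therefore
\begin{equation}\label{equation: corner}
 uz^{4p-2}v=\langle st,\,sx_{m+1}t\rangle,\quad\text{where }
 s=a_1(ba)^{p-1}b,\ \ t=a(ba)^{p-1}b_2.
\end{equation}
Note that $s,t\in R_m$. If $v=z$, then $t=(ab)^p$ is central in $R_{m+1}$, and the
value lies in $P_m$. If $u=z$, then $s=(ab)^p$ is central in $R_{m+1}$, and the
value lies in $Q_m$. This proves (iii).

For (ii), note that the commutator of an element of type $(0,a,b)$ with one of
type $(r,a',b')$ has type $(0,ar,-rb)$. Let $r$ and $r'$ be the first components
of the types of $x$ and $y$. The operator $W(x,y)$ consists of $2p-1$ successive
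commutations, so by Lemma \ref{lemma: identities} (iii) its effect on types is
\begin{equation}\label{equation: shift}
 (0,a,b)\longmapsto\bigl(0,\ a\,w(r,r'),\ -w(r,r')\,b\bigr).
\end{equation}
Since $w(r,r')$ is central in $R_{m+1}$, it follows from (\ref{equation: corner})
that the two summands of $f_0$ cancel.
\end{proof}

\begin{lemma}\label{lemma: test}
\begin{enumerate}
\item $g_n$ is not an identity of $D_n^0$.
\item If $2j<n$ or $j>n$, then $g_j$ is an identity of $D_n^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute elements of $A_{2n+1}^0$ in $g_j$. Let the value of $z$ have type
$(0,a,b)$, and let $r_i$ be the first component of the type of the value of
$x_i$. By (\ref{equation: corner}) and (\ref{equation: shift}), the value of
$g_j$ is $cE$, where
\[
 c=w(r_1,r_2)\cdots w(r_{2j-1},r_{2j})\,(ab)^{2p}.
\]
By Lemma \ref{lemma: filtration} (iii), $c\in Y_{2j}$, and by Lemma
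\ref{lemma: basis}, $c=0$ if $j>n$. This proves (ii).

For (i), let $j=n$ and take $r_i$ to be the generator $x_i$ of $R_{2n+1}$. Give
$z_1$ a value of type $(0,1,1)$, and give $z_2$ and $z_3$ a value of type
$(x_{2n+1},0,0)$. Then $a=b=x_{2n+1}^2$, so
$c=w_{\{1,\ldots,2n\}}x_{2n+1}^{8p}$. By Lemma \ref{lemma: outside},
$c\notin Y_{n-1}$.
\end{proof}

\begin{proposition}\label{proposition: transfer}
Let $h$ be an associative polynomial over $K$ in $l\ge1$ variables, let
$m=l(4p+1)^2$, and let $n\ge2m$.
\begin{enumerate}
\item If $h$ is an identity of both $U_m/P_m$ and $U_m/Q_m$, then $h$ is an
 identity of $D_n$.
\item If $h$ has no constant term and is an identity of both $U_m^0/P_m$ and
 $U_m^0/Q_m$, then $h$ is an identity of $D_n^0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Under the hypothesis of (i), every value of $h$ on $U_m$ lies in
\[
 P_m\cap Q_m=\{\,\langle c,cx_{m+1}\rangle\mid c\in C_m\,\}.
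\]
Since $U_m$ projects onto $A_m$, every value of $h$ on $A_m$ lies in $C_mE$.

Let $M_1,\ldots,M_l\in A_{2n+1}$. These matrices have $m$ entries in all, each of
which is the sum of a scalar and an element of $R_{2n+1}^0$. Sending
$x_1,\ldots,x_m$ to these elements of $R_{2n+1}^0$, we obtain a homomorphism
$\varphi\colon R_m\to R_{2n+1}$ that preserves constant terms and whose image
contains all of the entries. Applied entrywise, $\varphi$ is a homomorphism
$A_m\to A_{2n+1}$. Each $M_i$ has a preimage $\widetilde M_i\in A_m$, obtained by
keeping its scalar part and lifting $r$, $a$, $b$ and the higher entries. By
Corollary \ref{corollary: values},
\[
 h(M_1,\ldots,M_l)=\varphi\bigl(h(\widetilde M_1,\ldots,\widetilde M_l)\bigr)
 \in\varphi(C_m)E\subseteq Y_{2m-1}E\subseteq Y_{n-1}E.
\]
This proves (i). If $M_i\in A_{2n+1}^0$, then $\widetilde M_i\in A_m^0$, so the
same argument proves (ii).
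\end{proof}

We can now solve the join problem for associative algebras.

\begin{theorem}\label{theorem: associative}
Let $K$ be a commutative ring with $1$ that maps onto a field of characteristic
$p>0$. For $i=1,2$, let $\V_i$ be the variety of associative $K$-algebras defined
by $f_0=f_i=0$. Then $\V_1\vee\V_2$ has infinite axiomatic rank, and so is not
finitely based. The conclusion remains true if $px=0$ and $x^N=0$ are added to
both bases. It is also true for the two varieties of unitary algebras defined by
$f_0=f_i=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma: models}, $U_m^0/P_m\in\V_1$ and $U_m^0/Q_m\in\V_2$ for every
$m$, whether or not $px=0$ and $x^N=0$ have been added. Suppose that
$\V_1\vee\V_2$ has a basis in $l$ variables, and let $n=2l(4p+1)^2$. By
Proposition \ref{proposition: transfer} (ii), $D_n^0$ satisfies every identity in
this basis, so $D_n^0\in\V_1\vee\V_2$. By Lemma \ref{lemma: consequences}, $g_n$
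is an identity of both $\V_1$ and $\V_2$, and hence of $D_n^0$. This contradicts
Lemma \ref{lemma: test} (i). For unitary algebras, we argue in the same way with
$U_m/P_m$, $U_m/Q_m$ and $D_n$, using Proposition \ref{proposition: transfer} (i).
\end{proof}

\begin{corollary}
The finitely based varieties of associative algebras over a field form a
sublattice of the lattice of all varieties if and only if the field has
characteristic zero.
\end{corollary}

\begin{proof}
In characteristic zero, every variety is finitely based \cite{Ke}. In positive
characteristic, Theorem \ref{theorem: associative} applies.
\end{proof}

\begin{corollary}
For every prime $p$, there is a finitely based, locally finite and locally
nilpotent variety of associative rings of characteristic $p$ whose join with its
opposite variety is not finitely based.
\end{corollary}

\begin{proof}
Take $K=\Z$, and add $px=0$ and $x^N=0$ to both bases. A finitely generated ring
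that satisfies these two identities is nilpotent by Levitzki's theorem \cite{Le},
and hence finite. Reversal of words fixes every commutator of odd length. Up to
an exchange of the variables $u_j$ and $v_j$, it therefore fixes $f_0$ and
interchanges $f_1$ and $f_2$. Thus $\V_2$ is the opposite of $\V_1$.
\end{proof}

\begin{corollary}
Let $\V_1$ and $\V_2$ be either pair of nonunitary varieties in Theorem
\ref{theorem: associative}, and let $\W$ be a finitely based variety that contains
both. Then there are at least $2^{\aleph_0}$ varieties between $\V_1\vee\V_2$ and
$\W$.
\end{corollary}

\begin{proof}
By Proposition \ref{proposition: transfer} (ii), there exists $n_0$ such that
$D_n^0\in\W$ for all $n\ge n_0$. Let $I$ be the set of powers of $3$ that exceed
$n_0$. For $S\subseteq I$, let $\W_S$ be the variety generated by $\V_1$, $\V_2$
and the $D_n^0$ with $n\in S$. By Lemmas \ref{lemma: consequences} and
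\ref{lemma: test}, for $j\in I$ the identity $g_j=0$ holds in $\W_S$ if and only
if $j\notin S$. Hence the varieties $\W_S$ are distinct.
\end{proof}

\section{The join of two finitely based varieties of Lie algebras or of Jordan algebras}

We treat the two cases together. In the Jordan case, we assume that $2$ is
invertible in $K$, so that $p>2$, and we write the product as $a\circ b$. In both
cases, $\rho_a$ denotes right multiplication by $a$, and operators are written on
the right.

\begin{definition}
Let $y_1,y_2,y_3$ be new variables. In the Lie case and in the Jordan case,
respectively, let
\[
 \eta=[y_1,\underbrace{y_2,\ldots,y_2}_{N}]\qquad\text{and}\qquad
 \eta=(y_1^N\circ y_2)\circ y_3-y_1^N\circ(y_2\circ y_3),
\]
where $y_1^N$ is the Jordan power. For an associative polynomial
$h(x_1,\ldots,x_l)$ with integer coefficients, let $h^*$ be the Lie or Jordan
polynomial $\eta\,h(\rho_{x_1},\ldots,\rho_{x_l})$.
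\end{definition}

\begin{lemma}\label{lemma: odd}
If $h'$ is an odd instance of $h$, then $(h')^*=0$ is a consequence of $h^*=0$.
\end{lemma}

\begin{proof}
It suffices to show that a left normed commutator of odd length in right
multiplications is again a right multiplication, and by induction we need only
consider length three. In a Lie algebra,
$[\rho_a,\rho_b,\rho_c]=\rho_{[a,b,c]}$. In a Jordan algebra,
$\Delta=[\rho_a,\rho_b]$ is a derivation (see \cite{Ja}, Chapter I), so
$[\Delta,\rho_c]=-\rho_{c\Delta}$.
\end{proof}

\begin{definition}
For a unitary associative $k$-algebra $H$, give $H\times H$ the associative
product $(e,a)(e',a')=(ea',aa')$. Let $L(H)$ denote the same space with the
product $xy-yx$ in the Lie case, and with the product $xy+yx$ in the Jordan case.
\end{definition}

\begin{lemma}\label{lemma: encode}
Suppose that $H$ satisfies $[x^N,y]=0$. Then $h^*$ is an identity of $L(H)$ if
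and only if $h$ is an identity of $H$.
\end{lemma}

\begin{proof}
Every value of $\eta$ on $L(H)$ has the form $(e,0)$, because $N$th powers in $H$
are central. Here we use, in the Lie case, that $\eta=[y_1,y_2^N]$ in an
associative algebra of characteristic $p$, and in the Jordan case, that the
Jordan power $y_1^N$ is $2^{N-1}$ times the associative power. In both cases
$(e,0)\rho_{(e',a)}=(ea,0)$. Thus if $\eta$ takes the value $(e,0)$ and $x_i$ the
value $(e_i,a_i)$, then $h^*$ takes the value
$\bigl(e\,h(a_1,\ldots,a_l),0\bigr)$.

It remains to show that $e$ can be a nonzero scalar. In the Lie case,
$y_1=(1,0)$ and $y_2=(0,1)$ give $e=1$. In the Jordan case, $y_1=y_2=(0,1)$ and
$y_3=(1,0)$ give $e=2^{N-1}$.
\end{proof}

\begin{theorem}\label{theorem: lie jordan}
Let $K$ be a commutative ring with $1$ that maps onto a field of characteristic
$p>0$. For $i=1,2$, let $\W_i$ be the variety of Lie $K$-algebras defined by
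$f_0^*=f_i^*=0$. Then $\W_1\vee\W_2$ has infinite axiomatic rank. If $2$ is
invertible in $K$, then the same holds for Jordan $K$-algebras.
\end{theorem}

\begin{proof}
By Lemmas \ref{lemma: models} and \ref{lemma: encode}, $L(U_m/P_m)\in\W_1$ and
$L(U_m/Q_m)\in\W_2$ for every $m$. Since $h\mapsto h^*$ is additive, Lemmas
\ref{lemma: consequences} and \ref{lemma: odd} show that every $g_n^*$ is an
identity of $\W_1\vee\W_2$.

Suppose that $\W_1\vee\W_2$ has a basis in $l$ variables, and let
$m=2l(4p+1)^2$ and $n=2m$. Let $F$ belong to this basis. The two components of
$F\bigl((e_1,a_1),\ldots,(e_l,a_l)\bigr)$ in $L(H)$ are associative polynomials
$F'$ and $F''$ in the $2l$ variables $e_i,a_i$, and these polynomials do not
depend on $H$. Both are identities of $U_m/P_m$ and of $U_m/Q_m$, and so by
Proposition \ref{proposition: transfer} (i), both are identities of $D_n$. Thus
$F$ is an identity of $L(D_n)$.

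It follows that $L(D_n)\in\W_1\vee\W_2$, so $L(D_n)$ satisfies $g_n^*=0$. As a
homomorphic image of $U_{2n+1}$, the algebra $D_n$ satisfies $[x^N,y]=0$. By Lemma
\ref{lemma: encode}, $g_n$ is then an identity of $D_n$, which contradicts Lemma
\ref{lemma: test} (i).
\end{proof}

\begin{corollary}
The join of two finitely based varieties need not be finitely based in any of the
following classes: Lie rings, Lie algebras over a given field of positive
characteristic, and Jordan algebras over a given field of characteristic $p>2$.
\end{corollary}

\end{document}
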